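# The MSSM Higgs mass sum rule for a heavy pseudoscalar: all-order factorisation and next-to-leading logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the correction to the MSSM relation $M_h^2+M_H^2=M_A^2+M_Z^2$ for $M_A$ far above the electroweak scale. To all orders of perturbation theory, its heavy-Higgs part is a short-distance coefficient times the matrix element of a single operator. We compute both factors at one loop and the anomalous dimension of the operator at two loops, keeping all gauge couplings, all quartic couplings and the top Yukawa coupling. This gives the leading and next-to-leading logarithms of $M_A/m_t$ at every loop order. The graphs are evaluated in the appendices, together with independent checks.

## 1. Introduction

Supersymmetry fixes the quartic Higgs couplings of the Minimal Supersymmetric Standard Model (MSSM). As a result the quantity

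$$\Delta\equiv M_h^2+M_H^2-M_A^2-M_Z^2 \tag{1}$$

vanishes at tree level. Its one-loop value was studied in [1]. Malinský [2] exhibited the cancellation of the top and stop divergences in the unitary gauge and recovered the leading term

$$\Delta\simeq\frac{3g^2m_t^4}{16\pi^2M_W^2\sin^2\beta}\,\ln\frac{m_{\tilde t_1}^2m_{\tilde t_2}^2}{m_t^4}. \tag{2}$$

That derivation assumes small stop mixing and a light pseudoscalar. Terms growing like $M_A^2$ are set aside because $\cos\beta$ is small.

Much more is known today; see the review [3]. Finiteness to all orders follows from the renormalisation of the MSSM in [4]. The one-loop corrections are complete [5]. Momentum-dependent two-loop corrections [6] and zero-momentum three-loop corrections [7] are available. The logarithms in $M_h$ have been resummed to fourth logarithmic order [8], and an effective two-doublet model resums $\ln(M_S/M_A)$, where $M_S$ is the superpartner scale [9,10].

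Since $M_h$ and $M_Z$ are measured, the remaining content of (1) is the splitting $M_H^2-M_A^2$. For heavy $A$ it contains logarithms of $M_A/m_t$. The effective theories just mentioned do not sum these, because below $M_A$ they no longer contain $H$ and $A$. The closest earlier work is by Domingo and Paßehr [11], who observed that $SU(2)$ invariance protects the splitting and examined this at one and two loops.

Here we treat these logarithms at all orders. To our knowledge, the factorisation formula (6), the two-loop anomalous dimension (13) and the resummed sum rule (16) are new.

The method is the heavy-particle expansion, in the form developed for unstable particles in [12] and applied to electroweak multiplets in [13]. We take this expansion as established, order by order in perturbation theory. A relativistic analogue of our operator was renormalised at one loop for higgsinos in [14]. That running applies above the heavy mass, whereas ours applies below it.

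We assume CP conservation and $M_S\gtrsim M_A\gg v\simeq246$ GeV, and we neglect all Yukawa couplings except that of the top quark. Section 2 defines the parameters. Section 3 derives the factorisation and the ultraviolet divergences. Section 4 gives the finite parts and the resummed result. The integrals are in Appendix A and the checks in Appendix B.

## 2. Parameters and masses

We use the Landau gauge and the $\overline{\rm MS}$ scheme, with $d=4-2\varepsilon$ and $\kappa=1/(16\pi^2)$.

### 2.1 The two doublets

Rotate the two doublets of hypercharge $\frac12$ by the angle $\beta$ into a light doublet $\phi$ and a heavy doublet $\Phi$. The quartic potential is

$$
\begin{aligned}
V_4={}&\tfrac12Z_1(\phi^\dagger\phi)^2+\tfrac12Z_2(\Phi^\dagger\Phi)^2+Z_3\,\phi^\dagger\phi\,\Phi^\dagger\Phi+Z_4|\phi^\dagger\Phi|^2\\
&+\left[\tfrac12Z_5(\phi^\dagger\Phi)^2+(Z_6\,\phi^\dagger\phi+Z_7\,\Phi^\dagger\Phi)\,\phi^\dagger\Phi+{\rm h.c.}\right],
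\end{aligned}\tag{3}
$$

and the top quark couples to $y\phi+\eta\Phi$. At each scale $\mu$ we fix $\beta$ by requiring the loop-corrected $\phi$–$\Phi$ two-point function of the symmetric phase to vanish at zero momentum. Then $\Phi$ has no vacuum value at leading power.

With $g_Z^2=g^2+g'^2$, the tree-level MSSM values are

$$Z_1=Z_2=\tfrac14g_Z^2\cos^22\beta,\qquad Z_5=\tfrac14g_Z^2\sin^22\beta,\qquad Z_7=-Z_6=\tfrac18g_Z^2\sin4\beta,$$

$$Z_3=Z_5+\tfrac14(g^2-g'^2),\qquad Z_4=Z_5-\tfrac12g^2,\qquad \eta=y\cot\beta .$$

For $M_S\gg M_A$, the couplings at $\mu\sim M_A$ follow from one-loop thresholds and two-loop running [10]. We treat them as independent inputs, so stop mixing is not restricted.

Below $M_A$ the light fields form the Standard Model (SM), with quartic term $\lambda(\phi^\dagger\phi)^2$ and $\lambda=Z_1/2$ at tree level. We define $v(\mu)$ by the minimum $\langle\phi^0\rangle=v/\sqrt2$ of the SM effective potential. Its relation to the Fermi constant is given in [15].

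### 2.2 The sum rule

Let $s_X$ be the complex propagator pole of the particle $X$, and let $M_X^2={\rm Re}\,s_X$. Then

$$\Delta=M_h^2-M_Z^2+{\rm Re}\,\delta,\qquad \delta\equiv s_H-s_A. \tag{4}$$

The difference $M_h^2-M_Z^2$ is measured, and its MSSM prediction is already resummed [8]. We compute $\delta$.

### 2.3 Static fields

Let $M^2$ be the complex pole of $\Phi$ in the symmetric phase. Near this pole we write

$$\Phi=\frac{1}{\sqrt{2M}}\left(e^{-iMu\cdot x}\chi+e^{iMu\cdot x}\chi_c^\dagger\right),\qquad u^2=1 .$$

The fields $\chi$ and $\chi_c$ annihilate the heavy doublet and its antiparticle. Momenta of order $M$, including the decay products of $\Phi$, contribute only to local coefficients [12]. The common width is absorbed in $M$, so it need not be small compared with $v$. At leading power,

$$\mathcal L_0=\mathcal L_{\rm SM}+\chi^\dagger\, iu\!\cdot\! D\,\chi+\chi_c^\dagger\, iu\!\cdot\! D\,\chi_c .$$

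## 3. Factorisation and ultraviolet divergences

### 3.1 A single operator

The Lagrangian $\mathcal L_0$ conserves the numbers of $\chi$ and $\chi_c$ separately, also after electroweak breaking. CP exchanges the neutral components $\chi^0$ and $\chi_c^0$. In this two-state sector the inverse propagators at residual energy $E$ are therefore

$$E-\Sigma_d(E)\mp\Sigma_o(E),$$

with the upper sign for $H$ and the lower sign for $A$. The off-diagonal part $\Sigma_o$ requires an operator that turns $\chi$ into $\chi_c$.

The bilinear $\chi\chi_c^\dagger$ has hypercharge 1, so it must multiply light fields of hypercharge $-1$. No such combination of dimension below two exists. At dimension two the only one is $\phi^\dagger\phi^\dagger$, which is an isospin triplet by Bose symmetry. Thus there is exactly one such operator at order $1/M$:

$$\mathcal L\supset-\frac{C}{2M}\,(\mathcal O+\mathcal O^\dagger),\qquad \mathcal O=(\phi^\dagger\chi)(\phi^\dagger\chi_c^\dagger). \tag{5}$$

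At tree level $C=Z_5$. In general $C$ is complex, and CP gives both terms in (5) the same coefficient.

Every other contribution to $\Sigma_o$ contains either an operator of higher dimension or a further insertion of order $1/M$. It is therefore $O(v^3/M^2)$, up to logarithms.

To first order in $\Sigma_o$, the two poles differ by $2\Sigma_o/(1-\Sigma_d')$, evaluated at the common pole of $\mathcal L_0$. This equals $C/M$ times the on-shell matrix element of $\mathcal O$, which we write as

$$\langle\chi_c^0|\mathcal O|\chi^0\rangle=\tfrac12v^2R .$$

Finally, $s_H-s_A=(2M+E_H+E_A)(E_H-E_A)$ with $E_{H,A}=O(v)$. We obtain

$$\boxed{\ \delta=C(\mu)\,v^2(\mu)\,R(\mu)+O(v^3/M)\ } \tag{6}$$

at every loop order.

The coefficient $C$ is independent of the electroweak scale. The factor $R$ is computed with $\mathcal L_0$ and is independent of $M$, $\beta$ and the soft terms. In particular, $\delta$ has no term proportional to $M_A^2$ or $M_Av$, for any $\beta$, although the separate self-energies contain both.

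Being unique, $\mathcal O$ is renormalised multiplicatively:

$$\frac{dC}{d\ln\mu}=\gamma\,C,\qquad \gamma=\kappa\gamma_1+\kappa^2\gamma_2+\dots \tag{7}$$

The anomalous dimension $\gamma$ depends only on SM couplings.

### 3.2 The graphs

Let $T_1,T_2$ be the gauge generators acting on the two factors $\phi^\dagger$, and let $T_3,T_4$ act on $\chi,\chi_c^\dagger$. The couplings $g,g'$ are included in the generators. Define

$$q=T_3+T_4=-T_1-T_2,\qquad Q=\tfrac12(T_3-T_4).$$

On $\mathcal O$ we have

$$T_i^2=c_\phi\equiv\tfrac14(3g^2+g'^2),\qquad T_1\!\cdot\! T_2=T_3\!\cdot\! T_4=\tfrac14g_Z^2,\qquad q^2=2g^2+g'^2 .$$

Give the external scalars zero momentum, as in an effective-potential calculation. A cubic gauge vertex on such a leg vanishes in the Landau gauge.

Now delete the static lines and the operator vertex from a graph, and consider a connected piece that contains an external scalar. Suppose it was attached by $n_s$ scalar lines and $n_g$ gauge lines. Hypercharge conservation makes $n_s$ equal to the number of its external scalars. Reattaching the piece creates $n_s+n_g-1$ loops.

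If $n_g=1$, the piece depends on one momentum $k$ and is proportional to $k^\mu$. The transverse gauge propagator annihilates it. If $n_g=2$, then at two loops $n_s=1$ and the piece is a tree. The only nonvanishing tree is the seagull vertex.

Three classes remain:

- **I.** Corrections to $\phi^\dagger\phi^\dagger$ alone.
- **II.** Corrections to the static lines alone.
- **III.** One seagull vertex, with both gauge bosons ending on the static lines.

Products of one-loop graphs from classes I and II factorise and do not contribute to $\gamma_2$.

### 3.3 Divergences of the scalar graphs

We use the known Landau-gauge anomalous dimension of $\phi$ [16],

$$
\begin{aligned}
\gamma_\phi={}&\kappa(3y^2-3c_\phi)+\kappa^2\Big[6\lambda^2-\tfrac{27}{4}y^4+y^2\big(20g_s^2+\tfrac{45}{8}g^2+\tfrac{85}{24}g'^2\big)\\
&-\tfrac{271}{32}g^4+\tfrac{9}{16}g^2g'^2+\tfrac{431}{96}g'^4\Big].
\end{aligned}
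$$

Adding the vertex graphs of Appendix A.3 gives

$$\gamma^{\rm I}=2\gamma_\phi+4\kappa\lambda+\kappa^2\left[-40\lambda^2+12y^4-24\lambda y^2-4\lambda g'^2+\tfrac18\mathcal G\right], \tag{8}$$

where $\mathcal G=3g^4+2g^2g'^2+g'^4$.

### 3.4 Divergences of the static lines

By non-abelian exponentiation [17], the contribution of each gauge factor through two loops is linear in $T_3^2+T_4^2$ and $T_3\cdot T_4$. It must vanish for $T_4=-T_3$, where the heavy bilinear is a conserved number density. It is therefore proportional to $q^2$, and the coefficient is fixed by the anomalous dimension of a single static field.

For a gauge factor with coupling $g_a$, this gives

$$\gamma^{\rm II}_a=\kappa\,q_a^2\left[-3+\kappa g_a^2\left(-\tfrac{179}{12}C_A+\tfrac{16}{3}T_f+\tfrac73T_s\right)\right]. \tag{9}$$

Here $T_f$ and $T_s$ are the Dynkin indices summed over Dirac fermions and complex scalars. The terms without $T_s$ are the Landau-gauge result of [18]. The scalar term is derived in Appendix A.2.

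The values of $(C_A,T_f,T_s)$ are $(2,3,\frac12)$ for $SU(2)$ and $(0,5,\frac12)$ for $U(1)$. Hence

$$\gamma^{\rm II}=-3\kappa(2g^2+g'^2)+\kappa^2\left(-\tfrac{76}{3}g^4+\tfrac{167}{6}g'^4\right). \tag{10}$$

### 3.5 Divergence of the seagull graph

With $S_i^{AB}=\frac12\{T_i^A,T_i^B\}$, Appendix A.4 gives

$$\gamma^{\rm III}=-8\kappa^2\sum_{i=1,2}S_i^{AB}\left[2\pi^2Q^AQ^B+\left(\tfrac{\pi^2}{6}-\tfrac14\right)q^Aq^B\right]. \tag{11}$$

Label the isospin directions by $j,k$ and hypercharge by $0$. For a doublet,

$$S^{jk}=\tfrac14g^2\delta^{jk},\qquad S^{j0}=T^jT^0,\qquad S^{00}=\tfrac14g'^2 .$$

On $\mathcal O$ we also have $Q^0=0$, $Q^jQ^j=\frac14g^2$ and $(T_1+T_2)^jq^j=-2g^2$. It follows that

$$\sum_iS_i^{AB}Q^AQ^B=\tfrac18g^4,\qquad \sum_iS_i^{AB}q^Aq^B=g^4+2g^2g'^2+\tfrac12g'^4 .$$

Adding (8), (10) and (11), we find

$$\gamma_1=4\lambda+6y^2-\tfrac{21}{2}g^2-\tfrac92g'^2, \tag{12}$$

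$$
\boxed{\begin{aligned}
\gamma_2={}&-28\lambda^2-24\lambda y^2-4\lambda g'^2-\tfrac32y^4+y^2\left(40g_s^2+\tfrac{45}{4}g^2+\tfrac{85}{12}g'^2\right)\\
&-\left(\tfrac{1915}{48}+\tfrac{10\pi^2}{3}\right)g^4+\left(\tfrac{43}{8}-\tfrac{8\pi^2}{3}\right)g^2g'^2+\left(\tfrac{607}{16}-\tfrac{2\pi^2}{3}\right)g'^4 .
\end{aligned}}\tag{13}
$$

## 4. Finite parts and the resummed sum rule

### 4.1 Contributions from the scale $M_A$

Let $L=\ln(M_A^2/\mu^2)$. The on-shell bubbles with zero, one and two heavy lines are

$$b_0=2-L+i\pi,\qquad b_1=2-L,\qquad b_2=2-\frac{\pi}{\sqrt3}-L .$$

For $M_S\gg M_A$, the graphs of Appendix A.1 sum to

$$
\begin{aligned}
C=Z_5+\kappa\Big\{&Z_5\Big[Z_2L-(4Z_3+6Z_4)b_1-3\eta^2(b_0-1)+g_Z^2\big(\tfrac34L-1\big)\Big]\\
&+2Z_6Z_7(L-1)-5Z_7^2\,b_2+\big(6y^2\eta^2-6y\eta Z_6-5Z_6^2\big)b_0\Big\},
\end{aligned}\tag{14}
$$

up to corrections of relative order $M_A^2/M_S^2$. If $M_S\sim M_A$, only $C$ changes.

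### 4.2 Contributions from the electroweak scale

Write $\ell_X=\ln(M_X^2/\mu^2)$ and $\phi^0=(v+h+iG)/\sqrt2$. In the Landau gauge the Goldstone bosons are massless and do not mix with the vector bosons. The $h$ tadpole vanishes by the definition of $v$. Three contributions remain.

Contracting the two scalars in $\mathcal O$ replaces $v^2$ by

$$v^2+\langle h^2\rangle-\langle G^2\rangle=v^2\left[1+2\kappa\lambda(\ell_h-1)\right].$$

The residues of the static fields give $\kappa e_V^2(1-3\ell_V)$ for each vector boson $V$, by Appendix A.2. Here $e_W^2=g^2/2$ and $e_Z^2=g_Z^2/4$.

The vertex correction involves only the $Z$, since $\mathcal O$ with both scalars at their vacuum values acts only on neutral states. The fields $\chi^0$ and $\chi_c^0$ have opposite $Z$ charges, so this graph doubles the $Z$ term.

Altogether,

$$R=1+\kappa\left[2\lambda(\ell_h-1)+\tfrac12g^2(1-3\ell_W)+\tfrac12g_Z^2(1-3\ell_Z)\right]. \tag{15}$$

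### 4.3 The logarithms at all orders

Choose $\mu_2\sim M_A$ and $\mu_1\sim m_t$, so that neither (14) nor (15) contains a large logarithm. Equations (4), (6) and (7) give the main result:

$$
\boxed{\begin{aligned}
\Delta&=M_h^2-M_Z^2+{\rm Re}\,C(\mu_2)\;U\;v^2(\mu_1)R(\mu_1)+O(v^3/M_A),\\
U&=\exp\left[-\int_{\mu_1}^{\mu_2}\frac{d\mu}{\mu}\left(\kappa\gamma_1+\kappa^2\gamma_2+\dots\right)\right].
\end{aligned}}\tag{16}
$$

Let $\ell=\ln(\mu_2/\mu_1)$, and let the SM couplings run at two loops. Then (12)–(16) contain all terms of relative order $\kappa^n\ell^n$ and $\kappa^{n+1}\ell^n$ in $\delta$, for every $n$. Replacing ${\rm Re}\,C$ by ${\rm Im}\,C$ in the heavy-Higgs term gives $M_A\Gamma_A-M_H\Gamma_H$.

As an example, keep the terms of $U$ that are linear in $y^2$ and free of electroweak couplings. With $a=\kappa g_s^2$, the required running is

$$\frac{d\ln y^2}{d\ln\mu}=-16a-216a^2,\qquad \frac{da}{d\ln\mu}=-14a^2+\dots$$

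In terms of the couplings at $\mu_1$,

$$U=1-\kappa y^2\left[6\ell-a\,(48\ell^2-40\ell)+a^2\big(480\ell^3-1248\ell^2+O(\ell)\big)+\dots\right]. \tag{17}$$

Multiplied by $Z_5v^2\simeq M_Z^2\sin^22\beta$, the $a^2$ terms are three-loop contributions to the sum rule. They lie outside the approximation of [7], which drops the electroweak gauge couplings and the external momentum in the three-loop graphs.

The gauge terms are essential. At $\mu=173.1$ GeV the couplings are [15]

$$(\lambda,\,y,\,g_s,\,g,\,g')\simeq(0.126,\ 0.935,\ 1.164,\ 0.648,\ 0.359).$$

The top term of $\gamma_1$ is then $+5.2$, and the gauge terms sum to $-5.0$. Substitution gives $\kappa\gamma_1\simeq4.8\times10^{-3}$ and $\kappa^2\gamma_2\simeq1.4\times10^{-3}$. The running is slow, and at this scale the two-loop term is almost 30% of the one-loop term.

### 4.4 The top–stop term

To compare with (2), take equal soft stop masses $M_S\gg m_t$, with arbitrary mixing and arbitrary $M_A/M_S$. Write the left–right entry of the stop mass matrix as $yX_t\phi^0+\eta Y_t\Phi^0$, and put $D=M_S^2-x(1-x)M_A^2-i0$.

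At one loop and order $y^4$, Appendix A.5 and the standard correction to $M_h^2$ [3] give

$$
\begin{aligned}
\Delta=\frac{3g^2m_t^4}{8\pi^2M_W^2}\bigg\{&\ln\frac{M_S^2}{m_t^2}+\frac{X_t^2}{M_S^2}-\frac{X_t^4}{12M_S^4}\\
&+\cot^2\!\beta\;{\rm Re}\!\int_0^1\!dx\left[2+\ln\frac{D}{M_A^2}+\frac{X_tY_t}{D}-\frac{x(1-x)X_t^2Y_t^2}{2D^2}\right]\bigg\}.
\end{aligned}\tag{18}
$$

This is a limit of the known one-loop result [5]. Since $1/\sin^2\beta=1+\cot^2\beta$, it shows where (2) fails for a heavy pseudoscalar: the logarithm multiplying $\cot^2\beta$ ends at $M_A$ rather than at $m_t$. The evolution below $M_A$ is given by $U$.

## Conclusion

For $M_A\gg v$, the heavy-Higgs part of the sum rule factorises at every loop order. Equations (12)–(16) resum it to next-to-leading logarithmic accuracy, including the electroweak couplings. Together with the known resummations for $M_h$ and for the two-doublet couplings, this covers all large logarithms of the hierarchy $v\ll M_A\ll M_S$ in $\Delta$.

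The numerical effect of $U$ is small for TeV masses, because the top and gauge terms nearly cancel. The splitting of $H$ and $A$ therefore probes the coupling $Z_5$ at the scale $M_A$.

The Lagrangian $\mathcal L_0$ does not depend on spin. The same $\gamma$ and $R$ thus govern the neutral splitting of a heavy inert doublet or higgsino, when only SM fields are lighter.

## Appendix A. Evaluation of the graphs

### A.1 One-loop graphs at the heavy scale

We write the pole condition as $s=m^2+\Pi(s)$ and set $\Phi^0=(H+iA)/\sqrt2$. To obtain $C$, we expand the integrands to order $v^2$ at $p^2=M^2$, drop scaleless integrals and subtract poles. The contributions below are to $C$, in units of $\kappa$.

**I. Scalar bubbles.** Put $w=G^-H^++\frac12(h-iG)(H+iA)$. The cubic terms of (3) that contain $H$ or $A$ are $v$ times

$$
\begin{aligned}
&\tfrac12Z_3h(H^2+A^2)+(Z_4+Z_5)H\,{\rm Re}\,w+(Z_4-Z_5)A\,{\rm Im}\,w\\
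&+Z_6\left[H\left(\tfrac32h^2+\tfrac12G^2+G^+G^-\right)+AhG\right]+Z_7H\left(\tfrac12H^2+\tfrac12A^2+H^+H^-\right).
\end{aligned}
$$

Each bubble is minus the squared vertex times the appropriate $b_i$, with a factor $\frac12$ for identical particles. The difference between $H$ and $A$ is

$$-\left[4Z_5(Z_3+Z_4)+2Z_4Z_5\right]b_1-\left(\tfrac92+\tfrac12+1-1\right)\left(Z_6^2b_0+Z_7^2b_2\right).$$

**II. Scalar loops at a quartic vertex.** These contribute to $\Pi_H-\Pi_A$ the amount

$$Z_2\langle H^2-A^2\rangle+2Z_7\langle hH-GA\rangle+Z_5\langle h^2-G^2\rangle .$$

The last term is scaleless here and belongs to $R$. The mass insertions in the first two terms are $Z_5v^2$ and $(\frac32-\frac12)Z_6v^2$. They give $Z_2Z_5L+2Z_6Z_7(L-1)$.

**III. Top loop.** Let $B_0$ be the usual bubble function, with $B_0(M^2;0,0)=b_0$. Then

$$\Pi_H-\Pi_A=12\kappa\eta^2m_t^2B_0,\qquad m_t^2=\tfrac12y^2v^2,$$

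which gives $6y^2\eta^2b_0$. The common self-energy is $-3\kappa\eta^2p^2B_0(p^2;0,0)$. Its derivative multiplies the tree-level splitting and gives $-3\eta^2(b_0-1)Z_5$.

**IV. Mixing with the light doublet.** By our definition of $\beta$,

$$\Pi_{\phi\Phi}(p^2)=-3\kappa y\eta\,p^2B_0(p^2;0,0).$$

Combined with the $hH$ and $GA$ mass insertions, this shifts $\delta$ by $2Z_6v^2\,\Pi_{\phi\Phi}(M^2)/M^2$. The contribution is $-6y\eta Z_6b_0$.

**V. Gauge loop.** In the Feynman gauge, before subtraction,

$$\Pi_\Phi=\kappa c_\phi\left[2(p^2+M^2)B_0(p^2;0,M)-M^2\left(\tfrac1\varepsilon+1-L\right)\right].$$

The change to the Landau gauge is proportional to $(p^2-M^2)^2$, up to scaleless integrals, and does not affect first derivatives.

On shell, $\partial B_0/\partial p^2=-B_0/(2M^2)$ in $d$ dimensions, so $\partial\Pi_\Phi/\partial p^2=0$. The on-shell value $\kappa c_\phi M^2(3/\varepsilon+7-3L)$ scales as $M^{2-2\varepsilon}$. Therefore

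$$\frac{\partial\Pi_\Phi}{\partial M^2}=\kappa c_\phi\left(\frac3\varepsilon+4-3L\right).$$

This is the vertex correction for a singlet mass insertion. For the $Z_5$ insertion, $c_\phi$ is replaced by $-T_3\cdot T_4$. The contribution is $Z_5\,g_Z^2(\frac34L-1)$.

The sum of I–V is (14).

### A.2 The static line

From here on momenta are Euclidean, and $\int_k=\int d^dk/(2\pi)^d$. In dimensional regularisation the angular average of $k^2/k_0^2$ is $-(d-2)$. A vector boson of mass $m$ and coupling $e$ therefore changes the residue of the static field by

$$-e^2\!\int_k\frac{1-k_0^2/k^2}{k_0^2\,(k^2+m^2)}=e^2\!\int_k\frac{d-1}{k^2(k^2+m^2)}=\kappa e^2\left(\frac3\varepsilon+1-3\ln\frac{m^2}{\mu^2}\right).$$

The vertex correction at zero momentum transfer is the same integral with $e^2\to-e_{\rm in}e_{\rm out}$.

For the two-loop terms, define the subtracted one-loop insertion

$$F_c(k)=\frac1\varepsilon\left[(1+c\varepsilon)\left(\frac{k^2}{\mu^2}\right)^{-\varepsilon}-1\right].$$

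Restrict the outer integral to $k^2>\mu^2$. The $\overline{\rm MS}$ measure supplies a factor $1+\varepsilon+O(\varepsilon^2)$, and

$$\int_k\frac1{k^4}\to\frac\kappa\varepsilon,\qquad \int_k\frac{F_c}{k^4}\to\kappa\left(-\frac1{2\varepsilon^2}+\frac{c-1}{2\varepsilon}\right). \tag{19}$$

An $n$-loop simple pole enters the anomalous dimension with weight $n$.

A matter loop multiplies the gauge propagator by $1-\kappa g_a^2\,b\,F_c$. Including the factor $d-1$, equation (19) gives $b(3c-1)$ inside the round bracket of (9).

For fermions $(b,c)=(\frac43T_f,\frac53)$, which reproduces the known $\frac{16}3T_f$. For scalars $(b,c)=(\frac13T_s,\frac83)$, which gives $\frac73T_s$.

### A.3 Two-loop scalar graphs

The one-loop graph joins the two scalars of $\mathcal O$ at a quartic vertex and gives $4\kappa\lambda$. The two-loop graphs replace $\lambda$ by a kernel $\lambda+\kappa rF_c(k)$. By (19), such a kernel contributes $4r(c-1)$ to $\gamma_2$. The chain of two one-loop bubbles factorises and contributes nothing.

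Let $l'=l+k$, let $P$ be the transverse projector, and let

$$B=\int_l\frac1{l^2l'^2}=\kappa\left(\frac{k^2}{\mu^2}\right)^{-\varepsilon}\left(\frac1\varepsilon+2+\dots\right).$$

The standard formula for massless bubbles gives

$$k^2\!\int_l\frac1{l^2l'^4}=-(d-3)B,\qquad k^4\!\int_l\frac1{l^4l'^4}=(d-3)(d-6)B .$$

Writing the scalar products in terms of $l^2$, $l'^2$ and $k^2$, we obtain

$$J\equiv\int_l\frac{{\rm tr}\,P(l)P(l')}{l^2l'^2}=\frac{d(d-1)}4B,\qquad 4\!\int_l\frac{kP(l)k}{l^2l'^2}=(d-1)k^2B,$$

$$4\!\int_l\frac{kP(l)k}{l^2l'^4}=-(d-1)(d-4)B=6\kappa+O(\varepsilon).$$

The first three kernels below are the bubble parts of $(\Pi_h-\Pi_G)/(2v^2)$ at order $v^2$. The two self-energy rows count both scalar lines.

| Subgraph | Change of $\lambda$ | $c$ | Contribution to $\gamma_2$ |
|---|---|---|---|
| Crossed scalar bubbles | $-10\lambda^2B$ | $2$ | $-40\lambda^2$ |
| Top box | $3y^4B$ | $2$ | $12y^4$ |
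| Two seagulls | $-\frac1{16}\mathcal G\,J$ | $\frac56$ | $\frac18\mathcal G$ |
| Top self-energy | $-6\lambda y^2B$ | $2$ | $-24\lambda y^2$ |
| Gauge self-energy | $2(d-1)\lambda c_\phi B$ | $\frac43$ | $8\lambda c_\phi$ |
| Gauge exchange | $-6\kappa\lambda\,T_1\!\cdot\! T_2$ | finite | $-24\lambda\,T_1\!\cdot\! T_2$ |

The last graph has no subdivergence, so only the overall pole $1/(2\varepsilon)$ occurs. The last two rows add to $-4\lambda g'^2$. This proves (8).

### A.4 The seagull graph

Place the operator at $x=0$ and the static lines along the axis $u$. Let $\theta$ be the polar angle, $\rho=|x|\sin\theta$ and $\psi=\theta-\pi/2$. Unit charges on the incoming and outgoing half-lines produce the potentials

$$a^{\rm in}_\mu=\frac1{4\pi^2}\left(\frac{\theta}{\rho}u_\mu+\frac{x_\mu}{2x^2}\right),\qquad a^{\rm out}_\mu=\frac1{4\pi^2}\left(\frac{\pi-\theta}{\rho}u_\mu-\frac{x_\mu}{2x^2}\right).$$

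In each expression the first term is the line integral of $1/(4\pi^2x^2)$. The second is the gradient that enforces $\partial\cdot a=0$.

The two lines carry the charges $T_3$ and $-T_4$, so the total potential is

$$\mathcal A_\mu=\frac1{4\pi^2}\left(\frac{\pi Q+q\psi}{\rho}\,u_\mu+\frac{q\,x_\mu}{2x^2}\right).$$

The seagull vertex is symmetric in its two gauge indices, so path ordering drops out. Each attachment to a Euclidean static line carries a factor $i$. The $i$-th scalar therefore sees the potential $-S_i^{AB}\mathcal A^A\!\cdot\!\mathcal A^B$, and the graph multiplies the operator by

$$\int\frac{d^4x}{4\pi^2x^2}\,S_i^{AB}\mathcal A^A\!\cdot\!\mathcal A^B=\frac12\left\langle x^2S_i^{AB}\mathcal A^A\!\cdot\!\mathcal A^B\right\rangle\int\frac{d|x|}{|x|}.$$

The angular average has weight $\frac2\pi\sin^2\theta\,d\theta$. It converges, and the graph has no subdivergence. The contribution to $\gamma$ is thus minus the coefficient of the logarithm.

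Terms odd in $\psi$ average to zero. The remaining terms are

$$(4\pi^2)^2\langle x^2\mathcal A^2\rangle=\left\langle\frac{\pi^2Q^2+q^2\psi^2}{\sin^2\theta}+\frac{q^2}4+q^2\psi\cot\theta\right\rangle=2\pi^2Q^2+\left(\frac{\pi^2}6+\frac14-\frac12\right)q^2 .$$

Since $(4\pi^2)^{-2}=16\kappa^2$, this proves (11).

### A.5 Stop loops

Without gauge couplings, the stop masses are $m_\pm^2=M_S^2+m_t^2\pm m_tX_t$. The field $H$ couples diagonally, with strength $\eta(2m_t\pm Y_t)/\sqrt2$. The field $A$ couples off-diagonally, with strength $\eta Y_t/\sqrt2$. The quartic vertices are the same for both, so

$$\Pi_H-\Pi_A=-\tfrac32\kappa\eta^2\Big[\sum_\pm(2m_t\pm Y_t)^2B_0(M^2;m_\pm,m_\pm)-2Y_t^2B_0(M^2;m_+,m_-)\Big].$$

Expanding to order $m_t^2$ gives

$$6\kappa y^2\eta^2v^2\int_0^1dx\left[\ln\frac D{\mu^2}+\frac{X_tY_t}D-\frac{x(1-x)X_t^2Y_t^2}{2D^2}\right].$$

Adding the top loop $6\kappa y^2\eta^2v^2b_0$ cancels the dependence on $\mu$ and gives the second line of (18).

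## Appendix B. Checks

**Cancellation of the one-loop divergences.** In a fixed basis, the two-doublet model has [19]

$$
\begin{aligned}
\frac1\kappa\frac{dZ_5}{d\ln\mu}={}&Z_5\left(2Z_1+2Z_2+8Z_3+12Z_4+6y^2+6\eta^2-9g^2-3g'^2\right)\\
&+10Z_6^2+10Z_7^2+4Z_6Z_7-12y^2\eta^2+6y\eta(Z_6+Z_7).
\end{aligned}
$$

Our basis rotates at the rate $3\kappa y\eta$, which adds $6y\eta(Z_6-Z_7)$ to the right-hand side. On differentiating (14), every heavy coupling cancels, leaving

$$\frac{dC}{d\ln\mu}=\kappa Z_5\left(2Z_1+6y^2-\tfrac{21}2g^2-\tfrac92g'^2\right).$$

This agrees with (12). Likewise, (15) and $d\ln v^2/d\ln\mu=-2\gamma_\phi$ give $d\ln(v^2R)/d\ln\mu=-\kappa\gamma_1$. So (6) is independent of $\mu$ at this order.

**The SM mass parameter.** For the singlet $\phi^\dagger\phi$, the one-loop factor is $12\lambda$ instead of $4\lambda$, and $T_1\cdot T_2=-c_\phi$. The last three rows of the table then give $-72\lambda y^2+72\lambda g^2+24\lambda g'^2$. These are the known two-loop terms in the running of the SM mass parameter [16].

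**The Wilson line in $\mathcal N=4$ theory.** Equations (9) and (11) hold for a general gauge group. We apply them to one adjoint scalar on a fundamental Wilson line in planar $\mathcal N=4$ Yang–Mills theory, with $z=\kappa g^2N$. There are four contributions.

1. The general Landau-gauge formula of [20] gives $\gamma_\phi=(4-3)z+(-8+2+\frac{15}4)z^2$. The three two-loop numbers are the terms with Yukawa couplings, the pure gauge terms and the quartic term.
2. With $(C_A,T_f,T_s)=(N,2N,3N)$, equation (9) gives $-3z+\frac{11}4z^2$.
3. In (11), $S^{AB}q^Aq^B=\frac34g^4N^2$ and $S^{AB}Q^AQ^B=-\frac1{16}g^4N^2$. The $\pi^2$ terms cancel, leaving $\frac32z^2$.
4. The $\overline{\rm MS}$ gauge coupling is related to the supersymmetric one by $z_{\overline{\rm MS}}=z(1-z/3)$, while the Yukawa coupling is unchanged [21]. The one-loop gauge terms $-6z_{\overline{\rm MS}}$ therefore supply a further $2z^2$.

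The total is $-2z+4z^2$. This equals the value in eq. (1.18) of [22], which was obtained by a different method. The agreement tests both the rational and the $\pi^2$ terms of (11), and every coefficient in (9).
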